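# The Twist Conjecture without finite generation, and a universal bound on the number of twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ and $R$ be angle-compatible Coxeter generating sets, of any cardinality, of a group $W$. We show that they differ by finitely many elementary twists and a conjugation if and only if $R$ is covered by finitely many conjugates of $S$. In that case, the number of twists is bounded by a function of the total length of the conjugating elements, and one function serves for all Coxeter groups. The twists can also be chosen to preserve any prescribed action that is visual for both sets. The proofs reduce these statements to Fioravanti's theorem for finitely generated Coxeter groups.

## 1. Introduction

Let $(W,S)$ be a Coxeter system. Suppose that $S=X\sqcup K\sqcup K^\perp\sqcup Y$, where $K$ is irreducible and spherical, $K^\perp$ consists of the other generators commuting with $K$, and every product $xy$ with $x\in X$, $y\in Y$ has infinite order. Conjugating $Y$ by the longest element $w_K\in\langle K\rangle$ produces a new Coxeter generating set. This operation is the *elementary twist* of [BMMN].

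Twists preserve *angle-compatibility*: two Coxeter generating sets are angle-compatible if every spherical subset of cardinality at most $2$ of either is conjugate into the other. Mühlherr's Twist Conjecture [Müh06] asserts that, in finite rank, angle-compatible sets differ by finitely many twists and a conjugation. After partial results, among them [CM, CP], Fioravanti [Fio] recently obtained the conjecture, relative to all subsets that are conjugate into both generating sets.

In infinite rank the same assertion is false (Example 2.6). Earlier work in that setting concerns local conjugacy; see for instance Dyer [Dye10] on root systems and Paolini–Rabideau [PR] on right-angled groups. We determine exactly when finitely many twists suffice. For $E\subseteq W$, write
$$S^E:=\{ese^{-1}\mid e\in E,\ s\in S\}.$$

**Theorem A.** *There is a function $N\colon\mathbb N\to\mathbb N$ with the following property. Let $S,R\subseteq W$ be angle-compatible Coxeter generating sets of arbitrary cardinality, and let $\mathscr C$ be the family of $\{S,R\}$-compatible subsets of $W$. The following are equivalent:*

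1. *$S$ and $R$ differ by finitely many elementary twists and a conjugation;*
2. *$S$ and $R$ are twist-equivalent relative to $\mathscr C$;*
3. *$R\subseteq S^E$ for a finite subset $E\subseteq W$.*

*If (3) holds and $\ell:=\sum_{e\in E}|e|_S$, then at most $N(\ell)$ twists are needed in (2). They can all be performed over subsets of a single standard parabolic subgroup of rank at most $2\ell$.*

When $S$ is finite, (3) is automatic, so Theorem A contains [Fio, Theorem A]. The last assertion adds to it in finite rank too, since the bound involves neither the rank nor the labels of $W$. For example, it applies when arbitrarily many generators are conjugated by a few short elements. The total length cannot be replaced by the maximal length (Example 2.6).

Our second result strengthens the relative part of the theorem. A simplicial action $W\curvearrowright\mathcal X$ is *$S$-visual* if some finite subcomplex contains exactly one simplex of each orbit and has all its vertex-stabilisers generated by subsets of $S$. Examples are the action on the cosets of a parabolic subgroup, the visual splittings of [MT], and finite disjoint unions of these.

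**Theorem B.** *Let $S,R$ satisfy the conditions of Theorem A, and let $W\curvearrowright\mathcal X$ be both $S$-visual and $R$-visual. Then $S$ and $R$ are twist-equivalent relative to $\mathscr C$ through generating sets for all of which $\mathcal X$ is visual.*

Thus, in finite rank, one sequence of twists keeps every common parabolic subgroup parabolic, including those that $S$ and $R$ generate in non-conjugate ways.

We record two consequences. The first is a uniform, infinite-rank version of a theorem of Mühlherr [Müh98]. A *partial conjugation* means the automorphism induced by a twist of $S$.

**Corollary C.** *Let $(W,S)$ be right-angled, of any rank. If $\varphi\in\operatorname{Aut}(W)$ conjugates each generator by an element of a finite set of total length $\ell$, then $\varphi$ is a product of an inner automorphism and at most $N(\ell)$ partial conjugations.*

**Corollary D.** *Let $S$ be finite and $W\curvearrowright\mathcal X$ be $S$-visual. Consider the automorphisms $\varphi$ of $W$ for which $\mathcal X$ has a $\varphi$-equivariant automorphism preserving each orbit. They form a finitely generated group.*

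This covers the stabiliser of any collection of conjugacy classes of parabolic subgroups. The last corollary of [Fio] treats the automorphisms that are inner on each of these subgroups.

The function $N$ comes from a compactness argument. We do not obtain an explicit estimate for it.

## 2. Terminology and proof overview

General references are [Dav, Hum]. The *label* of a pair of generators is the order of their product. A subset of $W$ is *$\{S,R\}$-compatible* if it is conjugate both into $S$ and into $R$.

A twist determines an amalgam of $\langle X\cup K\cup K^\perp\rangle$ and $\langle Y\cup K\cup K^\perp\rangle$. The twist is *relative to $\mathscr C$* if each member of $\mathscr C$ is conjugate into one of these two subgroups. *Twist-equivalence relative to $\mathscr C$* allows finitely many such twists and a conjugation. If $X$ or $Y$ is empty, the operation is just a conjugation or the identity.

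Our main input is the following.

**Theorem 2.1** ([Fio, Theorem A]). *Two finite, angle-compatible Coxeter generating sets of a group are twist-equivalent relative to the family of subsets compatible with both.*

In finite rank, it suffices to check angle-compatibility in one direction [CP, Appendix A].

**Remark 2.2.** Theorem 2.1 is taken from a preprint, and our main results depend on it. We use only its statement. We could not follow the count at the very end of [Fio, Section 7], which places any two neighbouring pieces other than $V$ in a common tail. That fails when three pieces share an edge set. The difficulty concerns the termination of the shortening process. We have no reason to doubt the statement, but we do not reprove it.

**Remark 2.3.** Consider a twist of $S$ relative to $\mathscr C$, and a subset $U\subseteq S$ all of whose pairs lie in $\mathscr C$. Then $U$ misses $X$ or $Y$, because the products $xy$ are loxodromic in the amalgam. Hence $U$ or $w_KUw_K$ lies in the new generating set.

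We write $V$ for the geometric representation, $B$ for its bilinear form, and $\alpha_t$ for the positive root of a reflection $t$. Thus $B(\alpha_s,\alpha_t)=-\cos(\pi/m)$ for generators with label $m\le\infty$. For $U\subseteq S$, let $V_U$ be the span of its simple roots. We use the following standard facts.

**(F1)** If a subset of $\langle J\rangle$, with $J\subseteq S$, is conjugate into $S$, then it is $\langle J\rangle$-conjugate into $J$. Indeed, if $w$ is shortest in $\langle J\rangle w$, then $wSw^{-1}\cap\langle J\rangle\subseteq J$.

**(F2)** ([Deo], [Dye90]) A subgroup $H$ generated by a set $A$ of reflections has a *canonical* Coxeter generating set. It consists of the reflections $t\in H$ with $|t't|>|t|$ for all other reflections $t'\in H$. This set contains $S\cap H$ and has at most $|A|$ elements. Each reflection of $W$ lying in $H$ is $H$-conjugate both to a canonical generator and to an element of $A$.

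**(F3)** ([Dye90, Theorem 4.4]) A set of reflections is the canonical generating set of the subgroup it generates if and only if the pairwise products of its positive roots lie in $\{-\cos(\pi/j)\mid j\ge2\}\cup(-\infty,-1]$.

**(F4)** Distinct reflections $t,t'$ generate a finite group if and only if $|B(\alpha_t,\alpha_{t'})|<1$. They then lie in a finite parabolic subgroup of rank $2$.

We call a generator *right-angled* if all its labels are $2$ or $\infty$.

**Remark 2.4.** A right-angled generator $x\in S$ is conjugate to no other generator, and its centraliser is $\langle x\rangle\times\langle x^\perp\rangle$. Every twist-equivalent set $S'$ contains exactly one conjugate of $x$. This conjugate is again right-angled, as each spherical pair of $S'$ is conjugate into $S$. In particular, the only irreducible spherical set containing it is a singleton.

Let $\rho$ be the retraction killing a set of right-angled generators of $S$. It has the same kernel as the retraction killing their conjugates in $S'$. Therefore $\rho$ takes the remaining elements of $S'$ bijectively, with the same labels, to a Coxeter generating set of $\rho(W)$.

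The proof of Theorem A has two steps. The first removes the dependence on the rank, and the second removes the dependence on the labels.

**Theorem 2.5.**

1. *Let $S,R,\mathscr C,E,\ell$ be as in Theorem A(3). There is a Coxeter group with angle-compatible generating sets $\Sigma,\Sigma'$ such that $|\Sigma|\le2\ell+(\ell+1)4^\ell$, the elements of $\Sigma'$ have $\Sigma$-length at most $2\ell+1$, and the following holds. If $n$ twists relative to the $\{\Sigma,\Sigma'\}$-compatible sets take $\Sigma$ to a conjugate of $\Sigma'$, then at most $n$ twists relative to $\mathscr C$ take $S$ to a conjugate of $R$. The latter twists are over subsets of one standard parabolic subgroup of rank at most $2\ell$.*

2. *For all $a,b$ there is an integer $N(a,b)$ with the following property. Let $\Sigma,\Sigma'$ be angle-compatible Coxeter generating sets such that $|\Sigma|\le a$ and the elements of $\Sigma'$ have $\Sigma$-length at most $b$. Then at most $N(a,b)$ twists relative to the $\{\Sigma,\Sigma'\}$-compatible sets take $\Sigma$ to a conjugate of $\Sigma'$.*

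*Proof of Theorem A.* Theorem 2.5 gives (3)⇒(2) together with the final assertion, and (2)⇒(1) is trivial. If $S'\subseteq S^E$, then a twist of $S'$ over $K$ is contained in $S^{E\cup w_KE}$. So $k$ twists and a conjugation produce a subset of some $S^E$ with $|E|\le2^k$. This proves (1)⇒(3). ∎

**Example 2.6.** Let $S=\{a_i,b_i\mid i\in I\}$ have all labels infinite, and let $R=\{a_i,a_ib_ia_i\mid i\in I\}$. These sets are angle-compatible, and conjugators of length at most one suffice. If $R\subseteq S^E$, then $E$ contains $a_i$ or $a_ib_i$ for each $i$. Thus at least $\log_2|I|$ twists are needed when $I$ is finite, and no finite sequence exists when $I$ is infinite.

**Example 2.7.** The twists cannot always be confined to the support of $E$. Let $S=\{a,b,s,t\}$, where $a$ and $b$ commute with $s$, the pair $\{s,t\}$ has label $3$, and the other labels are infinite. Twisting $b$ over $\{s,t\}$ and conjugating by $s$ gives
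$$R=\{a,s,tst,tbt\}\subseteq S^{\{1,t\}}.$$
The diagrams of $S$ and $R$ are not isomorphic, but $S$ admits no twist over $\{t\}$.

Section 3 finds a finite-rank subgroup that accounts for all differences between $S$ and $R$. Section 4 uses it to prove Theorem 2.5(1), and Section 5 proves Theorem 2.5(2). Theorem B and the corollaries are proved in Section 6.

## 3. Cores

In this section and the next, $S,R,\mathscr C,E,\ell$ are as in Theorem A(3). Note that $S$ and $R$ define the same reflections.

### 3.1. Finding a core

**Lemma 3.1.** *There is a subset $\Omega\subseteq S$ with $|\Omega|\le2\ell$ such that, setting $G:=\langle\Omega\rangle$:*

1. *$E\subseteq G$, and $\Omega':=R\cap G$ generates $G$;*
2. *each $s\in S\setminus\Omega$ has exactly one $G$-conjugate $\tilde s$ in $R$, and $\tilde s=e_sse_s^{-1}$ for some $e_s\in E$;*
3. *$s\mapsto\tilde s$ is a bijection from $S\setminus\Omega$ to $R\setminus\Omega'$.*

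*Proof.* If a set of reflections generates a Coxeter group, then its roots span the geometric representation, because their span contains the image of $w-1$ for every $w$.

Let $U\subseteq S$ be finite, and let $\Theta$ be the canonical generating set of $\langle U\rangle$ with respect to $R$. Applying the observation to both $U$ and $\Theta$, we find that $|\Theta|=|U|$ and that the $S$-roots of $\Theta$ form a basis of $V_U$. Since $\Theta\supseteq R\cap\langle U\rangle$ and $U$ is arbitrary, the $S$-roots of $R$ are linearly independent. They therefore form a basis of $V$.

Let $\Omega_0$ be the union of the supports of the elements of $E$, so $|\Omega_0|\le\ell$. Each $r\in R\setminus\langle\Omega_0\rangle$ has the form $ese^{-1}$ with $s\notin\Omega_0$. Here $s$ is determined by the relation $\alpha_r\in\alpha_s+V_{\Omega_0}$. Every $s\notin\Omega_0$ arises from some $r$, since the roots of $R$ span $V$.

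Let $D$ be the set of those $s$ arising from at least two elements $r,r'$. Choosing one difference $\alpha_r-\alpha_{r'}$ for each $s\in D$ gives independent vectors in $V_{\Omega_0}$. Hence $|D|\le\ell$.

Set $\Omega:=\Omega_0\cup D$. Items (2) and (3) hold by construction. The roots of $R\setminus G$ project bijectively to a basis of $V/V_\Omega$, so $|R\cap G|=|\Omega|$. By the second paragraph, $R\cap G$ is then the whole canonical generating set of $G$ with respect to $R$. ∎

We fix $\Omega$, $G$ and the elements $e_s$. For $s\in S\setminus\Omega$, set $Z_s:=\Omega\cap s^\perp$.

### 3.2. Compatible pairs

The next result says that compatibility of pairs can be witnessed inside $G$.

**Proposition 3.2.** *If $U\subseteq S$ lies in $\mathscr C$ and $|U|\le2$, then $gUg^{-1}\subseteq R$ for some $g\in G$.*

For reflections $t,t'$, set $c_S(t,t'):=|B(\alpha_t,\alpha_{t'})|$, and define $c_R$ in the same way using $R$. Both functions are invariant under conjugation, and they agree on pairs in $\mathscr C$.

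**Lemma 3.3.** *Let $s,t\in S\setminus\Omega$ and $h\in G$.*

1. *The centraliser of $t$ in $G$ is $\langle Z_t\rangle$.*
2. *If $s\ne t$, then $c_S(s,hth^{-1})\ge c_S(s,t)$. If equality holds, then $(s,hth^{-1})$ is $G$-conjugate to $(s,t)$.*

*The same statements hold for $R$ and $\Omega'$.*

*Proof.* Write $h=\omega_k\cdots\omega_1$ as a reduced word and apply its letters successively to $\alpha_t$. The $i$-th step adds $-2B(\gamma_i,\alpha_t)\alpha_{\omega_i}$, where $\gamma_i=\omega_1\cdots\omega_{i-1}\alpha_{\omega_i}$ is a positive root in $V_\Omega$. This coefficient is non-negative. Thus $h\alpha_t=\alpha_t+v$ with $v\in V_\Omega$ non-negative. If $v=0$, then every letter fixes $\alpha_t$. This proves (1).

Since $B(\alpha_s,v)\le0$, the inequality in (2) follows. Choose $h$ shortest among the elements of $G$ giving the same root $h\alpha_t$. Then no step adds zero, so every letter of $h$ lies in the support of $v$. Equality forces all these letters to commute with $s$, and so $h$ conjugates $(s,t)$ to $(s,hth^{-1})$. ∎

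*Proof of Proposition 3.2.* If $U\subseteq\Omega$, apply (F1) to $\Omega'\subseteq R$. Two cases remain.

**Case 1.** *$U=\{s,t\}$ with distinct $s,t\notin\Omega$.*

Lemma 3.3 for $R$ gives
$$c_S(s,t)=c_R(s,t)\ge c_R(\tilde s,\tilde t).$$
We claim that equality holds. If $\tilde s\tilde t$ has infinite order, the right-hand side is $1$ and the claim is clear. Otherwise $\{\tilde s,\tilde t\}\in\mathscr C$ by angle-compatibility, and Lemma 3.3 for $S$ gives
$$c_R(\tilde s,\tilde t)=c_S(\tilde s,\tilde t)\ge c_S(s,t).$$
The equality case of the lemma now shows that $(s,t)$ is $G$-conjugate to $(\tilde s,\tilde t)$.

**Case 2.** *$U\subseteq\Omega\cup\{s\}$ for some $s\notin\Omega$.*

The group $P:=\langle G,s\rangle$ has Coxeter generating sets $\Omega\cup\{s\}$ and $\Omega'\cup\{\tilde s\}$. By (F1), they are angle-compatible within $P$, and $U$ is compatible with both. Form
$$\widehat P:=P*_G(G\times\langle z\rangle),\qquad z^2=1.$$
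Adding $z$ to the two sets gives Coxeter generating sets $\Delta,\Delta'$ of $\widehat P$, in which $z$ is right-angled. They are angle-compatible, since each element of $\Omega$ is $G$-conjugate into $\Omega'$. Apply Theorem 2.1 to them.

We show inductively that each intermediate generating set contains $z$ and has exactly one element $y$ not commuting with $z$. Consider the next twist, with $X,Y\ne\emptyset$. If $z\in X$, then $Y=\{y\}$, so $K$ commutes with $z$. This contradicts $z\in X$. Likewise $z\notin Y$. Hence $K=\{z\}$ or $z\in K^\perp$. In either case $w_K$ centralises $z$, and the induction continues.

The final conjugation also centralises $z$, because $\Delta'$ contains only one conjugate of $z$. By Remark 2.3, some element of the centraliser $G\times\langle z\rangle$ therefore conjugates $U$ into $\Delta'\setminus\{z\}$. Applying the retraction $\widehat P\to P$ that kills $z$ yields the required $g\in G$. ∎

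## 4. Finite models

We now prove Theorem 2.5(1). The generators outside $\Omega$ will be replaced by boundedly many right-angled ones. The relations lost in this way are recorded as compatible pairs, which relative twists must respect.

### 4.1. The model

The *type* of $s\in S\setminus\Omega$ is the pair $(Z_s,e_s)$. Index the types that occur as $(Z_i,e_i)$, with $i\in I$. Then $|I|\le(\ell+1)4^\ell$. Define
$$M:=\big\langle G,\ x_i\ (i\in I)\ \big|\ x_i^2=1,\ [x_i,Z_i]=1\big\rangle$$
and
$$\Sigma:=\Omega\cup\{x_i\mid i\in I\},\qquad \Sigma':=\Omega'\cup\{e_ix_ie_i^{-1}\mid i\in I\}.$$
Let $\rho\colon M\to G$ kill the $x_i$. Let $\pi\colon S\to\Sigma$ be the identity on $\Omega$ and send each generator of type $i$ to $x_i$. In general, $\pi$ does not extend to a homomorphism.

**Lemma 4.1.** *The sets $\Sigma,\Sigma'$ are angle-compatible Coxeter generating sets of $M$. If $U\subseteq S$ lies in $\mathscr C$ and $|U|\le2$, then $\pi(U)$ is $\{\Sigma,\Sigma'\}$-compatible.*

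*Proof.* Clearly $\Sigma$ is a Coxeter generating set. If $s$ has type $i$, then $e_i\langle Z_i\rangle e_i^{-1}$ is the centraliser of $\tilde s$ in $G$. By Lemma 3.3, this subgroup is generated by a subset of $\Omega'$. Rewriting the presentation of $M$ in terms of the elements $e_ix_ie_i^{-1}$ shows that $\Sigma'$ is a Coxeter generating set as well.

Given $U$, take $g\in G$ from Proposition 3.2. If $s\in U$ has type $i$, then $gsg^{-1}=\tilde s$. Hence $g\in e_i\langle Z_i\rangle$ and $gx_ig^{-1}=e_ix_ie_i^{-1}$. It follows that $g\pi(U)g^{-1}\subseteq\Sigma'$.

Finally, every spherical subset of $\Sigma$ of cardinality at most $2$ is the image of such a subset of $S$. This gives angle-compatibility. ∎

The bounds on $|\Sigma|$ and on the lengths of the elements of $\Sigma'$ hold by construction.

### 4.2. Lifting twists

Let $\Sigma=\Sigma_0,\dots,\Sigma_n$ be a sequence of twists relative to the $\{\Sigma,\Sigma'\}$-compatible sets, with $\Sigma_n$ conjugate to $\Sigma'$. For $A\subseteq M$, define
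$$A^\sharp:=\{\rho(g)\,s\,\rho(g)^{-1}\mid s\in S,\ g\in M,\ g\pi(s)g^{-1}\in A\}\subseteq W.$$
This operation respects unions, and $(gAg^{-1})^\sharp=\rho(g)A^\sharp\rho(g)^{-1}$.

If $t$ is conjugate into $\Omega$, then $\{t\}^\sharp=\{\rho(t)\}$. If $t=gx_ig^{-1}$, then $\{t\}^\sharp$ is the $\rho(g)$-conjugate of the set of generators of type $i$. Here we use that $g$ is determined up to the centraliser $\langle x_i\rangle\times\langle Z_i\rangle$.

Distinct elements of $S\setminus\Omega$ are not $G$-conjugate. Together with Remark 2.4, this shows that $\sharp$ takes disjoint subsets of $\Sigma_j$ to disjoint sets. Set $S_j:=\Sigma_j^\sharp$. Then $S_0=S$, and $S_n$ is conjugate to $(\Sigma')^\sharp=R$.

Suppose that $U\subseteq S$ lies in $\mathscr C$ and that $g\pi(U)g^{-1}\subseteq\Sigma_j$. We then call $\rho(g)U\rho(g)^{-1}$ a *trace* of $U$ at stage $j$. By Lemma 4.1 and Remark 2.3, every such $U$ has a trace at every stage. At each step, $g$ is either kept or replaced by $w_Kg$.

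**Lemma 4.2.** *Each $S_j$ is a Coxeter generating set of $W$, all of whose spherical pairs are traces. The set $S_{j+1}$ is obtained from $S_j$ by a conjugation, or by a twist relative to $\mathscr C$ over a subset of $G$.*

*Proof.* The first assertion holds for $j=0$. Assume it for $j$, and let $\Sigma_j=X\sqcup K\sqcup K^\perp\sqcup Y$ define the next twist.

If $K$ contains a conjugate of some $x_i$, then $K$ is a singleton and $\rho(w_K)=1$. Thus $S_{j+1}=S_j$, and all traces at stage $j$ remain traces.

Otherwise, Remark 2.4 shows that $K^\sharp=\rho(K)$ is irreducible and spherical, with longest element $w:=\rho(w_K)$. We have
$$S_j=X^\sharp\sqcup K^\sharp\sqcup(K^\perp)^\sharp\sqcup Y^\sharp,$$
and $S_{j+1}$ is obtained by conjugating $Y^\sharp$ by $w$.

The set $(K^\perp)^\sharp$ commutes with $K^\sharp$. For its elements in $G$, apply $\rho$. If instead $gx_ig^{-1}\in K^\perp$, then $\rho(g^{-1}Kg)\subseteq\langle Z_i\rangle$, and this subgroup commutes with every generator of type $i$.

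By Remark 2.3, no trace meets both $X^\sharp$ and $Y^\sharp$. Since spherical pairs are traces, all labels between these two sets are infinite. Move any of their elements that commute with $K^\sharp$ into its orthogonal. The partition then defines a twist taking $S_j$ to $S_{j+1}$, or a conjugation if one side is empty. It is relative to $\mathscr C$, because every member of $\mathscr C$ is conjugate to a trace.

Finally, a spherical pair of $S_{j+1}$ either lies in $(X\cup K\cup K^\perp)^\sharp$ or is the $w$-conjugate of a spherical pair in $(Y\cup K\cup K^\perp)^\sharp$. It is thus a trace at stage $j+1$, witnessed by $g$ in the first case and by $w_Kg$ in the second. ∎

This proves Theorem 2.5(1).

## 5. Large labels

We prove Theorem 2.5(2) by letting labels tend to infinity. The main point is that a limit of angle-compatible generating sets still generates the limit group. This can fail without angle-compatibility: the pair $\{s,tst\}$ generates every odd dihedral group, but not the infinite one.

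### 5.1. Short conjugators

**Lemma 5.1.** *Let $(M,\Sigma)$ be a Coxeter system, and let $s,s'\in\Sigma$ have label $m\in[6,\infty]$. Set $D:=\langle s,s'\rangle$ and $d:=(ss')^{\pm j}$, where $3\le j\le m-3$. If $w$ is shortest in its coset of the normaliser of $D$, then $|w|\le|wdw^{-1}|$.*

*Proof.* Set $c:=\cos(\pi/m)$. For a root $\beta$, put $p:=-B(\beta,\alpha_s)$, $p':=-B(\beta,\alpha_{s'})$ and
$$Q(\beta):=p^2+p'^2+2cpp'.$$
The Gram determinant of $(\alpha_s,\alpha_{s'},\beta)$ is $\sin^2(\pi/m)-Q(\beta)$. For finite $m$, projecting $\beta$ to the plane of $D$ gives
$$B(\beta,d\beta)=1-2\,\frac{\sin^2(j\pi/m)}{\sin^2(\pi/m)}\,Q(\beta).\tag{5.1}$$
By continuity in $c$, the formula also holds for $m=\infty$, with the fraction read as $j^2$. Our hypotheses make the fraction at least $4$.

Let $\beta$ be a positive root with $w\beta<0$, and let $r$ be its reflection. As $|wr|<|w|$, the reflection $r$ does not normalise $D$. By (F2), the subgroup $\langle D,r\rangle$ has canonical roots $\alpha_s,\alpha_{s'},\beta_1$. The root $\beta_1$ is not orthogonal to both of the others, so (F3) gives
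$$Q(\beta_1)\ge\tfrac14\ge\sin^2(\pi/m).$$

The coefficient $\lambda$ of $\beta_1$ in $\beta$ is at least $1$. Indeed, nonzero coefficients of positive roots are at least $1$ in rank two, and the usual reduction to rank two [Hum, §5.4] propagates this to any root basis. Replacing $\beta_1$ by $\beta$ therefore multiplies a non-positive Gram determinant by $\lambda^2\ge1$. Hence $Q(\beta)\ge Q(\beta_1)\ge\frac14$.

Now (5.1) gives $B(\beta,d\beta)\le-1$. The positive roots $\beta,d\beta$ thus have infinitely many roots in their positive span, so $w$ cannot make both negative. It follows that $wd\beta>0$, and $wdw^{-1}$ sends the positive root $-w\beta$ to a negative root. There are $|w|$ choices of $\beta$, which proves the lemma. ∎

Consider Coxeter systems $(M_k,\Sigma)$ on a fixed finite set. Suppose that each label is either constant or *growing*, meaning finite and tending to infinity. Let $(M,\Sigma)$ be the system in which the growing labels are replaced by $\infty$, and let $q_k\colon M\to M_k$ be the quotient maps. By Tits' solution to the word problem, each reduced word of $M$ is reduced in $M_k$ for all large $k$.

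**Lemma 5.2.** *Let $t,t'$ be distinct reflections of $M$.*

1. *If $q_k\{t,t'\}$ lies in a parabolic subgroup of rank $2$ for infinitely many $k$, then so does $\{t,t'\}$.*
2. *If $q_k\{t,t'\}$ is conjugate into $\Sigma$ for infinitely many $k$, then so is $\{t,t'\}$.*

*Proof.* For (1), fact (F4) lets us assume that $tt'$ has infinite order. The order of $q_k(tt')$ then eventually exceeds $6$. So one of its first three powers is conjugate to a rotation to which Lemma 5.1 applies.

Consequently, an element of length at most $3|tt'|$ conjugates $q_k\{t,t'\}$ into a standard subgroup $\langle s,s'\rangle$. The same word and the same pair $\{s,s'\}$ work for infinitely many $k$. Since reduced words eventually stay reduced, they work in $M$.

For (2), we may assume by (1) that $t,t'\in\langle s,s'\rangle$. By (F1), their images are conjugate to $\{s,s'\}$ within $q_k\langle s,s'\rangle$. If the label is constant, we are done. If it is growing, write $tt'=(ss')^i$. Then $i\equiv\pm1$ modulo arbitrarily large integers, so $i=\pm1$. Thus $t,t'$ are adjacent reflections of the infinite dihedral group, and they form a conjugate of $\{s,s'\}$. ∎

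### 5.2. Passing to the limit

*Proof of Theorem 2.5(2).* Suppose that $(M_k,\Sigma,\Sigma_k')$ satisfy the hypotheses, and that the number of twists required tends to infinity. Passing to a subsequence, we can assume the following:

- the set $\Sigma$ is fixed, and the elements of $\Sigma_k'$ are represented by fixed words $usu^{-1}$ with $s\in\Sigma$;
- every label of $\Sigma$ and of $\Sigma_k'$ is constant or growing;
- the collection of pairs in $\Sigma$ that are conjugate into $\Sigma_k'$ is independent of $k$.

Let $M$ be the limit group, let $\Sigma'\subseteq M$ be given by the fixed words, and set $H:=\langle\Sigma'\rangle$. A word in $\Sigma'$ is trivial in $H$ exactly when it is trivial in $M_k$ for all large $k$. Thus $(H,\Sigma')$ is the limit of the Coxeter systems $(M_k,\Sigma_k')$, and Lemma 5.2 applies to it as well.

**Claim.** *We have $H=M$.*

*Proof of claim.* Let $\Theta$ be the canonical generating set of $H$ with respect to $\Sigma$. It is finite, and $q_k(\Theta)$ generates $M_k$. It suffices to show that $q_k(\Theta)$ satisfies (F3) for large $k$, since then $q_k(\Theta)=\Sigma$ and hence $\Theta=\Sigma$.

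Take distinct $t,t'\in\Theta$. Let $b_k$ be the product of their positive roots in $M_k$, and $b_\infty$ the product in $M$. The geometric representations converge, so $b_k\to b_\infty$.

If $tt'$ has finite order, then the $b_k$ range over a finite set. Hence $b_k=b_\infty$ for large $k$, as required.

Otherwise $b_\infty\le-1$, and so $b_k<0$ for large $k$. For those large $k$ where $q_k(tt')$ has infinite order, (F4) gives $b_k\le-1$.

Suppose finally that $q_k(tt')$ has finite order for infinitely many $k$. By (F2), the elements $t,t'$ are reflections of $(H,\Sigma')$. By Lemma 5.2(1), they lie in an $H$-conjugate $D$ of $\langle r,r'\rangle$, for some $r,r'\in\Sigma'$. The label of $\{r,r'\}$ must be growing. Angle-compatibility in $M_k$ and Lemma 5.2(2) then show that $\{r,r'\}$ is conjugate into $\Sigma$.

Since $D\le H$, the reflections $t,t'$ are also canonical in the infinite dihedral group $D$. They therefore generate $D$ and form a conjugate of $\{r,r'\}$. So $\{t,t'\}$ is conjugate into $\Sigma$, and $b_k=-\cos(\pi/m_k)$ for the corresponding label $m_k$. This proves the claim. ∎

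Thus $\Sigma$ and $\Sigma'$ are Coxeter generating sets of $M$, and they have the same reflections by (F2). Lemma 5.2(2), applied to $\Sigma'$, shows that each pair in $\Sigma$ that is compatible in the groups $M_k$ is compatible in $M$. In particular, $\Sigma$ and $\Sigma'$ are angle-compatible, and all pairs with growing label are compatible. Theorem 2.1 provides relative twists $\Sigma=\Sigma_0,\dots,\Sigma_n$ ending at a conjugate of $\Sigma'$.

By Remark 2.3, each pair with growing label is conjugate into each $\Sigma_j$, and these conjugates never join the two sides of a twist. Distinct such pairs are not conjugate. Indeed, for a pair $\{s,s'\}$ with infinite label, every other pair is elliptic in the amalgam of $\langle\Sigma\setminus\{s\}\rangle$ and $\langle\Sigma\setminus\{s'\}\rangle$, whereas $ss'$ is not.

It follows that $M_k$ is obtained from $(M,\Sigma_j)$ by giving these pairs their finite labels. Hence the sets $q_k(\Sigma_j)$ form a sequence of $n$ twists of $M_k$, for all large $k$. A $\{\Sigma,\Sigma_k'\}$-compatible subset of $\Sigma$ has all its pairs compatible in $M$, so Remark 2.3 shows that the twists are relative to it. As $n$ does not depend on $k$, this is a contradiction. ∎

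## 6. Visual actions and automorphisms

We record subgroups by adjoining generators that centralise them, as in Case 2 of Proposition 3.2. Day and Wade use a similar coning construction for right-angled Artin groups [DW].

*Proof of Theorem B.* Let $\mathcal F,\mathcal F'\subseteq\mathcal X$ be subcomplexes witnessing visuality for $S$ and $R$. Define
$$\widehat W:=\big\langle W,\ z_v\ (v\in\mathcal F^{(0)})\ \big|\ z_v^2=1,\ [z_v,W_v]=1\big\rangle,$$
and let $\rho\colon\widehat W\to W$ kill the $z_v$. For $g\in W$, the element $z_{gv}:=gz_vg^{-1}$ depends only on the vertex $gv$. Both
$$\widehat S:=S\cup\{z_v\mid v\in\mathcal F^{(0)}\}\qquad\text{and}\qquad\widehat R:=R\cup\{z_v\mid v\in\mathcal F'^{(0)}\}$$
are Coxeter generating sets of $\widehat W$, in which the new generators are right-angled. They are angle-compatible: for pairs containing some $z_v$, apply (F1) to the stabiliser of $v$.

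Since $\mathcal F$ is finite, these sets satisfy condition (3) of Theorem A. Their compatible family contains $\mathscr C$ and the sets $\{z_v\mid v\in\sigma\}$, for all simplices $\sigma$. Let $\widehat S_0,\dots,\widehat S_n$ be the relative twist sequence given by Theorem A.

By Remark 2.4, each $S_j:=\rho(\widehat S_j)\setminus\{1\}$ is a Coxeter generating set of $W$. A twist over a conjugate of some $z_v$ leaves $S_j$ unchanged. Every other twist induces a twist or a conjugation of $S_j$, relative to $\mathscr C$ by Remark 2.3. Moreover $S_0=S$, and $S_n$ is conjugate to $R$.

Fix $j$. For each vertex $v\in\mathcal F$, choose $g_v\in\widehat W$ with $g_vz_vg_v^{-1}\in\widehat S_j$, and set $v_j:=\rho(g_v)v$. This vertex does not depend on the choice of $g_v$. Its stabiliser is the image under $\rho$ of the centraliser of $g_vz_vg_v^{-1}$. By Remark 2.4, it is generated by a subset of $S_j$.

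For each simplex $\sigma\subseteq\mathcal F$, Remark 2.3 allows us to use the same $g_v$ for all $v\in\sigma$. The vertices $v_j$ with $v\in\sigma$ therefore span a translate of $\sigma$. These translates form a subcomplex containing exactly one simplex of each orbit, so $\mathcal X$ is $S_j$-visual. ∎

*Proof of Corollary C.* Two commuting reflections of a right-angled system lie in a finite parabolic subgroup, whose only reflections are its generators. Hence $S$ and $\varphi(S)$ are angle-compatible.

Every twist is over a singleton and is induced by an automorphism. A twist of $\psi(S)$ is the $\psi$-image of a twist of $S$. So Theorem A gives a product $\psi$ of the required form with $\psi(S)=\varphi(S)$. Distinct generators are not conjugate, and therefore $\psi=\varphi$. ∎

*Proof of Corollary D.* We adapt the argument of [Fio, Appendix A]. As $W$ has finitely many conjugacy classes of finite subgroups, it suffices to treat the finite-index subgroup $A$ preserving the angle-compatibility class of $S$.

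Consider the graph whose vertices are the conjugacy classes of generating sets $R$ that are angle-compatible with $S$ and for which $\mathcal X$ is $R$-visual. Its edges are given by twists. This graph is locally finite, and Theorem B shows that it is connected. The group $A$ acts on it, and each vertex-stabiliser contains $\operatorname{Inn}(W)$ with finite index.To each $R$, associate its Coxeter matrix and the subsets generating the vertex-stabilisers of a witnessing subcomplex, indexed by the vertex orbits of $\mathcal X$. There are finitely many possibilities for these data. If $R$ and $R'$ have the same data, the resulting automorphism $\varphi$ with $\varphi(R)=R'$ is realised on $\mathcal X$ by $gv\mapsto\varphi(g)v'$, where $v,v'$ are corresponding vertices of the two subcomplexes. Hence $\varphi\in A$.

Thus $A$ acts on a connected graph with finitely many orbits of vertices and edges, and with finitely generated vertex-stabilisers. It is therefore finitely generated. ∎
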